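\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\snorm}[1]{\lVert#1\rVert}
\newcommand{\sang}[1]{\langle #1\rangle}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\ii}{\mathrm{i}}

\title{A short proof of the smoothed bound on the smallest singular value with discrete noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be an $n\times n$ matrix of i.i.d.\ sub-Gaussian entries with mean $0$ and variance $1$, and let $A$ be a fixed real matrix, of arbitrary norm, with $\Omega(n)$ singular values of size $O(\sqrt n)$. Jain, Sah, and Sawhney proved that
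\[\mb P[s_n(A+M)\le\epsilon]=O(\epsilon\sqrt n)+2e^{-\Omega(n)}.\]
We give a short, self-contained proof. In place of their construction of nets, we observe that the set of arithmetically structured vectors has many disjoint translates, and compare volumes. A single net then handles all scales at once. The only fact about random matrices that we quote is $\snorm{M}=O(\sqrt n)$.
\end{abstract}

\maketitle

\section{Introduction}

Write $s_1(A)\ge\dots\ge s_n(A)$ for the singular values of a real $n\times n$ matrix $A$, so that
\[s_1(A)=\snorm{A}=\max_{x\in\mb S^{n-1}}\snorm{Ax}_2,\qquad s_n(A)=\min_{x\in\mb S^{n-1}}\snorm{Ax}_2.\]
The ratio $s_1(A)/s_n(A)$ governs how accurately a linear system with matrix $A$ can be solved. For random matrices, the difficulty in estimating this ratio lies in the denominator.

\subsection{Smoothed analysis}
Spielman and Teng \cite{ST04} proposed judging an algorithm by its behavior on a random perturbation $A+M$ of an arbitrary input $A$. For $M$ with independent standard Gaussian entries, Sankar, Spielman, and Teng \cite{SST06} obtained $\mb P[s_n(A+M)\le\epsilon]\le C\epsilon\sqrt n$, with no assumption on $A$.

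\subsection{Smallest singular value of random matrices}
A random variable $\xi$ is \emph{sub-Gaussian} if $\snorm{\xi}_{\psi_2}=\inf\{s>0:\mb Ee^{\xi^2/s^2}\le2\}$ is finite. For i.i.d.\ sub-Gaussian noise of mean $0$ and variance $1$, the work of Rudelson and Vershynin \cite{RV08} gives
\begin{equation}\label{eq:main}
\mb P[s_n(A+M)\le\epsilon]\le C\epsilon\sqrt n+2e^{-cn}
\end{equation}
whenever $\snorm{A}=O(\sqrt n)$. Livshyts, Tikhomirov, and Vershynin \cite{LTV21} allowed much more general noise and required only $\sum_is_i(A)^2=O(n^2)$. For $A=0$ and random signs, the sharp constant $C=1$ was recently obtained by He and Cheng \cite{HC26} and by Gong \cite{Gon26}.

\subsection{Smoothed analysis with discrete noise}
Examples of Rudelson (see \cite{JSS22}) and of Tao and Vu \cite{TV10} show that, for discrete noise, \eqref{eq:main} cannot hold uniformly in $A$. Tao and Vu \cite{TV08,TV10} proved weaker bounds, which deteriorate as $\snorm{A}$ grows. Jain, Sah, and Sawhney \cite{JSS22} then showed that \eqref{eq:main} itself holds as soon as a fixed proportion of the singular values of $A$ are $O(\sqrt n)$, however large the others may be. See \cite{Tik22} for a survey.

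\subsection{Our results}
We give a simpler proof of that theorem, in full generality.

\begin{definition}
The \emph{$K$-rank} of an $n\times n$ matrix $A$ is the number of indices $i$ with $s_i(A)\ge K\sqrt n$.
\end{definition}

\begin{theorem}[\cite{JSS22}]\label{thm:main}
Fix $K>0$, $\eta\in(0,1)$, and a sub-Gaussian random variable $\xi$ with $\mb E\xi=0$ and $\mb E\xi^2=1$. Let the entries of the $n\times n$ matrix $M$ be independent copies of $\xi$. There are $C,c>0$, depending only on $K$, $\eta$, and $\snorm{\xi}_{\psi_2}$, such that \eqref{eq:main} holds for every $\epsilon\ge0$ and every $A\in\mb R^{n\times n}$ whose $K$-rank is at most $(1-\eta)n$.
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item The heart of the proof in \cite{JSS22} is a six-step construction of a net for each dyadic level set of the least common denominator. It uses four families of boxes aligned with the singular vectors, and counts lattice points in them. Here that construction is replaced by a two-paragraph packing argument (Lemma~\ref{lem:packing}), and the level sets are replaced by one net and a harmonic sum (Lemma~\ref{lem:null}). These two steps are the contribution of this note.
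\item The proof in \cite{JSS22} also quotes the Hanson--Wright inequality and several results of Rudelson and Vershynin: the small ball inequality, tensorization, lattice nets for level sets, and invertibility via distance. We quote none of these. All our anti-concentration estimates come from one Gaussian identity, Lemma~\ref{lem:psi}(3).
\item The outline (spread vectors, least common denominators, distances to hyperplanes) is that of \cite{RV08}, which builds on \cite{LPRT05}. From \cite{JSS22} we take two ideas: projecting onto the small left singular directions to treat nearly sparse vectors, and measuring nets in a norm adapted to $A$. Our function $\Psi$ is a variant of a norm of Tao and Vu \cite{TV08}, and our $D(v)$ is essentially the randomized least common denominator of \cite{LTV21}. Gaussian weights were used for small ball estimates in \cite{FS07,TV08}. The principle that it suffices to show that structured vectors are rare among all vectors also underlies \cite{Tik20,LTV21}.
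\end{enumerate}
\end{remark}

The paper \cite{JSS22} has a second theorem, which quantifies the failure of \eqref{eq:main} for general $A$. For completeness we include a condensed form of its proof. This also removes a factor $(\log 2t)^{1-t}\le1$ and the requirement that $n$ be large in terms of $t$.

\begin{theorem}[cf.\ \cite{JSS22}]\label{thm:example}
Let the $n\times n$ matrix $R_n$ have independent entries equal to $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. There is an absolute constant $K$ such that for all integers $n\ge2$ and $t\ge1$ and all $L\ge2K\sqrt n$, the matrix $A=\operatorname{diag}(L,\dots,L,0)$ satisfies
\[\mb P\big[s_n(A+R_n)\le4(K\sqrt n/L)^t\big]\ge16^{-t}K^{-(t-1)(t-2)/2}n^{-t(t-1)/4}.\]
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}

The main task is to show that no arithmetically structured vector is nearly annihilated by $A+M$. A naive union bound almost does this. In \emph{any} norm, a ball of radius $r\ge1$ has a $1$-net of size $(Cr)^n$, and the relevant points at that scale are nearly annihilated with probability at most $(C/r)^n$. We therefore need only save a large constant to the power $n$. This saving can be made entirely within the subspace on which $A$ is small.

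Throughout, a \emph{constant} is a positive number depending only on $K$, $\eta$, and $\snorm{\xi}_{\psi_2}$. After decreasing $c$, it suffices to prove \eqref{eq:main} for $n$ larger than a constant, and with any constant in place of $2$. Put $X=A+M$, with rows $X_1,\dots,X_n$, and let $g$ be a standard Gaussian variable independent of $X$.

We use two textbook facts. First, there is $K_0$, depending only on $\snorm{\xi}_{\psi_2}$, with $\mb P[\snorm{M}>K_0\sqrt n]\le2e^{-n}$ \cite[Theorem~4.4.5]{Ver18}. Increasing $K$ only weakens the hypothesis on $A$, so we may assume that $K\ge\max(K_0,1)$. Then the event
\[\mc E=\{\snorm{M}\le K\sqrt n\}\]
has probability at least $1-2e^{-n}$. Second, call a set \emph{$a$-separated} if its pairwise distances exceed $a$. A maximal $a$-separated subset of a set is an $a$-net of it. By comparing volumes in a $d$-dimensional normed space, an $a$-separated subset of a ball of radius $R$ has at most $(1+2R/a)^d$ points, while an $a$-net of that ball has at least $(R/a)^d$ points.

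Let $U$ and $V$ be the spans of the right and left singular vectors of $A$, respectively, with singular value less than $K\sqrt n$. Writing $P_V$ for the orthogonal projection onto $V$, we have
\[\dim U=\dim V\ge\eta n,\qquad\snorm{Au}_2\le K\sqrt n\snorm{u}_2\ \text{ for }u\in U,\qquad\snorm{P_VA}\le K\sqrt n.\]

Let $\phi(\theta)=\mb Ee^{\ii\theta\xi}$, and let $\zeta$ be the difference of two independent copies of $\xi$. For $x\in\mb R^n$, define $\Psi(x)\ge0$ by
\[\Psi(x)^2=\sum_{j=1}^n\big(1-|\phi(x_j)|^2\big)=\sum_{j=1}^n\mb E\big[1-\cos(x_j\zeta)\big]=\frac12\sum_{j=1}^n\mb E|e^{\ii x_j\zeta}-1|^2.\]
For random signs, $\Psi(x)$ is comparable to the distance from $x$ to $\pi\mb Z^n$.

\begin{lemma}[Properties of $\Psi$]\label{lem:psi}
There is a constant $\tau\le1$ such that for all $x,y\in\mb R^n$, $b\in\mb R$, and $i\in[n]$:
\begin{enumerate}
\item $\Psi(-x)=\Psi(x)\le\snorm{x}_2$ and $\Psi(x+y)\le\Psi(x)+\Psi(y)$; in particular, $\Psi$ is continuous;
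\item $\Psi(x)^2\ge\frac14\sum_{j:|x_j|\le\tau}x_j^2$;
\item $\mb E\exp(-(\sang{X_i,x}+b)^2/2)\le\mb E\exp(-\Psi(gx)^2/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Subadditivity follows from $|e^{\ii(s+s')}-1|\le|e^{\ii s}-1|+|e^{\ii s'}-1|$ and Minkowski's inequality. Since $\mb E\zeta^2=2$, Taylor's theorem gives
\[\theta^2-\theta^4\,\mb E\zeta^4/24\le\mb E[1-\cos(\theta\zeta)]\le\theta^2.\]
As $\mb E\zeta^4$ is at most a constant, this proves the rest of (1), and also (2). For (3), insert $e^{-z^2/2}=\mb E_ge^{\ii gz}$ and integrate over $X_i$ first. The left side is then at most $\mb E_g\prod_j|\phi(gx_j)|$, and $|\phi|\le\exp(-(1-|\phi|^2)/2)$.
\end{proof}

We first show that nearly annihilated vectors are far from sparse. The next estimate is well known (cf.\ \cite{RV13}). We prove it by removing one coordinate at a time, in the spirit of Odlyzko \cite{Odl88}.

\begin{lemma}[A fixed vector]\label{lem:fixed}
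There is a constant $q<1$ such that $\mb E\exp(-\snorm{P_VXw}_2^2/2)\le q^{\eta n/2}$ for every $w\in\mb S^{n-1}$.
\end{lemma}

\begin{proof}
Let $Z=Xw$, which has independent coordinates. For a subspace $W$, put $F(W)=\mb E\exp(-\snorm{P_WZ}_2^2/2)\le1$. Suppose that $\dim W\ge\eta n/2$. Since $\sum_i\snorm{P_We_i}_2^2=\dim W$, there is $i$ such that $a=\snorm{P_We_i}_2$ lies in $[\sqrt{\eta/2},1]$. Put $u=P_We_i/a$, so that $u_i=a$, and put $W'=W\cap u^\perp=W\cap e_i^\perp$. Then
\[\snorm{P_WZ}_2^2=\sang{u,Z}^2+\snorm{P_{W'}Z}_2^2,\qquad\sang{u,Z}=\sang{X_i,aw}+b,\]
where neither $b$ nor $P_{W'}Z$ depends on $X_i$. By Lemma~\ref{lem:psi}(2), $\Psi(gaw)^2\ge\eta g^2/8$ when $|g|\le\tau$. Integrating over $X_i$ with Lemma~\ref{lem:psi}(3) therefore gives
\[F(W)\le qF(W'),\qquad\text{where }q=\mb E\exp\big(-\eta g^2\mathbf 1_{|g|\le\tau}/16\big)<1.\]
Each such step lowers the dimension by one. Starting from $W=V$, we can take at least $\eta n/2$ steps.
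\end{proof}

\begin{definition}[Spread vectors]
A unit vector is \emph{$\delta$-spread} if at least $2\delta n$ of its coordinates have absolute value at least $\delta/\sqrt n$.
\end{definition}

\begin{lemma}[Approximate null vectors are spread]\label{lem:spread}
There is a constant $\delta<1/3$ such that, for $n\ge\delta^{-2}$,
\[\mb P\big[\mc E\text{ holds, and }\snorm{Xv}_2\le1\text{ for some }v\in\mb S^{n-1}\text{ that is not $\delta$-spread}\big]\le q^{\eta n/4}.\]
\end{lemma}

\begin{proof}
Let $k=\lceil2\delta n\rceil\le3\delta n$. If $v$ is not $\delta$-spread, then deleting its coordinates smaller than $\delta/\sqrt n$ in absolute value and renormalizing moves it by at most $2\delta$. The result is a unit vector with at most $k$ nonzero coordinates. The set of such unit vectors contains a $\delta$-net of size at most $\binom nk(3/\delta)^k\le(5/\delta^2)^{3\delta n}$.

On $\mc E$ we have $\snorm{P_VX}\le2K\sqrt n$. So the event in the lemma forces $\snorm{P_VXw}_2\le1+6K\delta\sqrt n\le7K\delta\sqrt n$ for some $w$ in the net. By Lemma~\ref{lem:fixed} and Markov's inequality, this has probability at most
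\[(5/\delta^2)^{3\delta n}e^{25K^2\delta^2n}q^{\eta n/2},\]
which is at most $q^{\eta n/4}$ when $\delta$ is a small enough constant.
\end{proof}

Fix this $\delta$, and set $\gamma=\delta^{3/2}/2$ and $\lambda=\tau\sqrt\delta$. One parameter $\mu\in(0,1)$ remains, and it will be chosen in Lemma~\ref{lem:null}. None of the constants introduced before that lemma depends on $\mu$. Write
\[\alpha=\mu\sqrt n.\]

\begin{definition}[Least common denominator, cf.\ \cite{RV08,LTV21}]
For $v\in\mb S^{n-1}$, let
\[D(v)=\inf\{\theta>0:\Psi(\theta v)<\min(\gamma\theta,\alpha)\},\]
with $\inf\emptyset=\infty$. If $D(v)$ is finite, then $\Psi(D(v)v)\le\alpha$ by continuity.
\end{definition}

\begin{lemma}[Two facts about $D$]\label{lem:D}
Let $v\in\mb S^{n-1}$.
\begin{enumerate}
\item If $v$ is $\delta$-spread, then $D(v)\ge\lambda\sqrt n$.
\item If $0<r\le e^{\alpha^2/2}$ and $D(v)\ge\alpha r$, then $\mb E\exp(-\sang{X_i,rv}^2/2)\le4/(\gamma r)$ for every $i$.
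\end{enumerate}
\end{lemma}

\begin{proof}
(1) At most $\delta n$ coordinates of $v$ exceed $1/\sqrt{\delta n}$ in absolute value, so at least $\delta n$ of them satisfy $\delta/\sqrt n\le|v_j|\le1/\sqrt{\delta n}$. For $0<\theta\le\lambda\sqrt n$, these coordinates have $|\theta v_j|\le\tau$. Lemma~\ref{lem:psi}(2) then gives $\Psi(\theta v)^2\ge\delta^3\theta^2/4=\gamma^2\theta^2$.

(2) If $|g|<\alpha$, then $|gr|<D(v)$, so $\Psi(grv)\ge\min(\gamma r|g|,\alpha)$. By Lemma~\ref{lem:psi}(3), the expectation is at most
\[\mb Ee^{-\gamma^2r^2g^2/2}+e^{-\alpha^2/2}+\mb P[|g|\ge\alpha]\le\frac1{\gamma r}+3e^{-\alpha^2/2}\le\frac4{\gamma r}.\qedhere\]
\end{proof}

We now come to the key step. Define the norm
\[\snorm{x}_A=\max\big(\snorm{x}_2,\ \snorm{Ax}_2/(K\sqrt n)\big).\]
It agrees with the Euclidean norm on $U$ and dominates $\Psi$ everywhere. On $\mc E$, we have $\snorm{Xx}_2\le2K\sqrt n\snorm{x}_A$ for all $x$.

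\begin{lemma}[Packing structured vectors]\label{lem:packing}
Let $R\ge\lambda\sqrt n$. Suppose that $\mc N\subseteq\mb R^n$ is $\alpha$-separated in $\snorm{\cdot}_A$, and that every $x\in\mc N$ satisfies $\Psi(x)\le\alpha$ and $\snorm{x}_A\le2R$. Then
\[|\mc N|\le(C_1\mu^\eta R/\alpha)^n,\qquad\text{where }C_1=378/(\tau\lambda).\]
\end{lemma}

\begin{proof}
The Euclidean ball of radius $\sqrt n$ in $U$ contains a $6\alpha$-separated set of at least $(6\mu)^{-\dim U}\ge6^{-n}\mu^{-\eta n}$ points. Tile $\mb R^n$ by cubes of side $\tau$. The cubes meeting this set lie in the Euclidean ball of radius $2\sqrt n$ in $\mb R^n$, whose volume is at most $(8\pi e)^{n/2}\le9^n$. So there are at most $(9/\tau)^n$ such cubes, and one of them contains a subset $Y$ of our points with
\[|Y|\ge(\tau/54)^n\mu^{-\eta n}.\]
By Lemma~\ref{lem:psi}(2), distinct $y,y'\in Y$ satisfy $\Psi(y-y')\ge\snorm{y-y'}_2/2>3\alpha$.

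We claim that the $|\mc N||Y|$ points $x+y$, with $x\in\mc N$ and $y\in Y$, are at pairwise $\snorm{\cdot}_A$-distance more than $\alpha$. For two points with the same $y$, this is the hypothesis. For $y\ne y'$,
\[\snorm{(x+y)-(x'+y')}_A\ge\Psi(x+y-x'-y')\ge\Psi(y-y')-\Psi(x)-\Psi(x')>\alpha.\]
Since $Y\subseteq U$, all these points have $\snorm{x+y}_A\le2R+\sqrt n\le3R/\lambda$. Comparing volumes,
\[|\mc N||Y|\le\Big(1+\frac{6R}{\lambda\alpha}\Big)^n\le\Big(\frac{7R}{\lambda\alpha}\Big)^n.\qedhere\]
\end{proof}

\begin{lemma}[Approximate null vectors are unstructured]\label{lem:null}
There is a constant $\mu\in(0,1)$ such that for every $t\in[e^{-\alpha^2/2},1]$,
\[\mb P\big[\mc E\text{ holds, and some }v\in\mb S^{n-1}\text{ has }\snorm{Xv}_2\le t\text{ and }\lambda\sqrt n\le D(v)\le\alpha/t\big]\le e^{-n}.\]
\end{lemma}

\begin{proof}
Choose $\mu$ so that $4\gamma^{-1}e^{9K^2/2}C_1\mu^\eta=e^{-2}$. Consider the deterministic bounded set
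\[S=\{D(v)v:v\in\mb S^{n-1},\ \snorm{v}_A\le2,\ \lambda\sqrt n\le D(v)\le\alpha/t\}.\]
Let $x_1,\dots,x_m$ be a maximal subset of $S$ that is $\alpha$-separated in $\snorm{\cdot}_A$, listed in nondecreasing order of Euclidean length. Put $r_k=\snorm{x_k}_2/\alpha\le1/t\le e^{\alpha^2/2}$. Lemma~\ref{lem:packing}, applied to $\{x_1,\dots,x_k\}$ with $R=\alpha r_k$, gives
\begin{equation}\label{eq:rank}
k\le(C_1\mu^\eta r_k)^n\qquad(1\le k\le m).
\end{equation}
In particular $m\le e^{n\alpha^2/2}\le e^{n^2}$, because $C_1\mu^\eta\le1$.

Suppose that the event in the lemma occurs, with witness $v$. Then $\snorm{Av}_2\le t+K\sqrt n\le2K\sqrt n$, so $x=D(v)v$ lies in $S$. Moreover, $\snorm{Xx}_2\le D(v)t\le\alpha$. Some $x_k$ has $\snorm{x-x_k}_A\le\alpha$, and hence
\[\snorm{Xx_k}_2\le\alpha+2K\alpha\sqrt n\le3K\alpha\sqrt n.\]

Now fix $k$. Since $x_k\in S$, we have $x_k/\alpha=r_kw$ for a unit vector $w$ with $D(w)=\alpha r_k$. Markov's inequality, independence of the rows, Lemma~\ref{lem:D}(2), and \eqref{eq:rank} give
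\[\mb P\big[\snorm{Xx_k}_2\le3K\alpha\sqrt n\big]\le e^{9K^2n/2}\prod_{i=1}^n\mb Ee^{-\sang{X_i,r_kw}^2/2}\le\Big(\frac{4e^{9K^2/2}}{\gamma r_k}\Big)^n\le\frac{e^{-2n}}k.\]
The sum over $k\le m$ is at most $e^{-2n}(1+n^2)\le e^{-n}$.
\end{proof}

We finish with the averaging over rows introduced in \cite{RV08}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $t=\max(\epsilon\sqrt n/\delta,\,e^{-\alpha^2/2})$. We may assume that $t\le1$, since otherwise \eqref{eq:main} is trivial for $C\ge1/\delta$. Let $\mc G$ be the event that
\begin{itemize}
\item every unit vector $y$ with $\snorm{X^Ty}_2\le1$ is $\delta$-spread, and
\item every unit vector $v$ with $\snorm{Xv}_2\le t$ has $D(v)\ge\alpha/t$.
\end{itemize}
The matrix $X^T$ satisfies the same hypotheses as $X$. By Lemma~\ref{lem:spread} for both $X$ and $X^T$, Lemma~\ref{lem:D}(1), and Lemma~\ref{lem:null}, we have $\mb P[\mc G^c]\le3e^{-n}+2q^{\eta n/4}$.

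For each $i$, let $v_i$ be a unit vector orthogonal to all rows other than $X_i$, chosen as a measurable function of those rows. Thus $Xv_i=\sang{X_i,v_i}e_i$. Let
\[\mc F_i=\{D(v_i)\ge\alpha/t\ \text{ and }\ |\sang{X_i,v_i}|\le t\}.\]
Condition on the other rows. Markov's inequality and Lemma~\ref{lem:D}(2) with $r=1/t$ give $\mb P[\mc F_i]\le4e^{1/2}t/\gamma\le7t/\gamma$.

Suppose that $\mc G$ holds and $s_n(X)\le\epsilon$. Take a unit vector $y$ with $\snorm{X^Ty}_2\le\epsilon\le1$. Then $y$ is $\delta$-spread, and for every $i$,
\[|y_i|\,\snorm{Xv_i}_2=|\sang{y,Xv_i}|=|\sang{X^Ty,v_i}|\le\epsilon.\]
So $\snorm{Xv_i}_2\le t$ for at least $2\delta n$ indices $i$, and by the definition of $\mc G$, the event $\mc F_i$ occurs for each of them. Applying Markov's inequality to the number of events $\mc F_i$ that occur,
\[\mb P[s_n(X)\le\epsilon]\le\mb P[\mc G^c]+\frac1{2\delta n}\sum_{i=1}^n\mb P[\mc F_i]\le3e^{-n}+2q^{\eta n/4}+\frac7{2\gamma\delta}\Big(\frac{\epsilon\sqrt n}\delta+e^{-\mu^2n/2}\Big).\qedhere\]
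\end{proof}

\section{Proof of Theorem~\ref{thm:example}}

This section is independent of the previous one. The argument is that of \cite{JSS22}: expand a Schur complement in a Neumann series, and make its first terms vanish by a collision. The only real change is that one use of Markov's inequality replaces hypercontractivity.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Write $R_n=\left(\begin{smallmatrix}-Q&u\\w^T&r\end{smallmatrix}\right)$ with $r$ a scalar. By the norm bound quoted in Section~2, there is an absolute constant $K\ge1$ such that $\mb P[\snorm{Q}\le K\sqrt n/2]\ge1/2$. Condition on such a $Q$ and on $r=0$; together these have probability at least $1/4$. Put
\[\sigma_i=K^in^{(i+1)/2},\qquad F(u)=\sum_{i\ge0}|w^TQ^iu|/\sigma_i.\]
Testing $A+R_n$ on the vector $(-(LI-Q)^{-1}u,1)$ gives
\[s_n(A+R_n)\le|w^T(LI-Q)^{-1}u|\le\sum_{i\ge0}|w^TQ^iu|/L^{i+1}.\]
If $w^TQ^iu=0$ for $0\le i\le t-2$, the right side is at most $F(u)(K\sqrt n/L)^t$.

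Realize $u$ as $u_1-u_2$, where $u_1,u_2$ are independent and uniform on $\{\pm\frac12\}^{n-1}$. We have $\mb E(w^TQ^iu_1)^2=\snorm{Q^i}_{\mathrm{HS}}^2/8\le4^{-i}\sigma_i^2/8$, so $\mb EF(u_1)\le1$. Hence $p(w)=\mb P[F(u_1)\le2\mid w]$ has mean at least $1/2$. When $F(u_1)\le2$, the vector $(w^TQ^iu_1)_{0\le i\le t-2}$ has coordinates in $\frac12\mb Z$ and takes at most
\[N=\prod_{i=0}^{t-2}9\sigma_i=9^{t-1}K^{(t-1)(t-2)/2}n^{t(t-1)/4}\]
values. By Cauchy--Schwarz, with probability at least $\mb E[p(w)^2]/N\ge1/(4N)$ we have $F(u_1),F(u_2)\le2$ and the vectors for $u_1$ and $u_2$ coincide. In that case $F(u)\le4$ and $w^TQ^iu=0$ for $0\le i\le t-2$. The probability in the theorem is therefore at least $1/(16N)$, and $16\cdot9^{t-1}\le16^t$.
\end{proof}

\end{document}
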